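\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FRec}{\mathcal{F}\mathrm{Rec}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Powers and rotations of $\F$-recurrent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris have established Ansari- and Le\'on-M\"uller-type theorems for $\F$-recurrence when the Furstenberg family $\F$ has the cut-shift-and-paste property. We derive both theorems, in their full generality, from one short counting argument, which consists in choosing a largest set of return times whose phases are $\varepsilon$-separated on the unit circle. The corresponding theorems for $\F$-hypercyclicity follow as before.
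\end{abstract}

\section{Introduction}

It has been known since the work of Gottschalk \cite{Got} and of Erd\H{o}s and Stone \cite{ErSt} that a recurrent point of a continuous map is recurrent for each of its powers. In linear dynamics, Ansari \cite{Ans} and Le\'on and M\"uller \cite{LeMu} showed that an operator $T$ shares its hypercyclic vectors with its powers $T^p$ and with its rotations $\lambda T$, $|\lambda|=1$, respectively. The analogues for recurrent vectors are due to Costakis, Manoussos and Parissis \cite[Proposition 2.3]{CMP}; see \cite[Section 4.2]{GLP} for a shorter proof.

Bonilla et al.~\cite[Theorem 8.7]{BGLP} extended these results to a wide class of recurrence notions that prescribe how often an orbit has to return. Our purpose is to give a simpler proof of their theorem.

Unless we say otherwise, $X$ is an arbitrary real or complex topological vector space and $T\in L(X)$ is a continuous linear operator on it. We write $\T$ for the unit circle, and
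\[
N_T(x,U)=\{n\in\N_0 : T^nx\in U\}
\]
for the return set of a point $x$ to a set $U$. A \textit{Furstenberg family} is a non-empty collection $\F$ of non-empty subsets of $\N_0$ that is closed under taking supersets. The point $x$ is \textit{$\F$-recurrent} if $N_T(x,U)\in\F$ for all neighbourhoods $U$ of $x$; this makes sense for any continuous self-map of a topological space. These points form the set $\FRec(T)$, and $T$ is \textit{$\F$-recurrent} if $\FRec(T)$ is dense.

The following property was named in \cite{BGLP}. It originates with Bayart and Matheron \cite[Section 6.3.3]{BaMa}.

\begin{definition}
A Furstenberg family $\F$ has the \textit{cut-shift-and-paste property} (CuSP) if
\[
\bigcup_{j=1}^q \big(n_j+(A\cap I_j)\big)\in\F
\]
whenever $A\in\F$, $n_1,\ldots,n_q\in\N_0$, and the sets $I_1,\ldots,I_q\subset\N_0$ cover $\N_0$.
\end{definition}

It is enough here that the $I_j$ cover $A$, since adding $\N_0\setminus A$ to $I_1$ does not change the displayed set.

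Let us describe the earlier proofs. In \cite[Theorems 4.2 and 4.4]{BGLP}, powers and rotations are treated separately. For powers one reduces to prime $p$, builds a subgroup of $\mathbb{Z}/p\mathbb{Z}$ from the residues of return times, and distinguishes two cases. For rotations one builds a closed subsemigroup of $\T$ from the limits of the phases $\lambda^n$ along return times, invokes the classification of such semigroups, and again distinguishes two cases. Recent work of Li, Ruan and Yang \cite{LRY} on weighted recurrence offers two further routes. Their Theorem 2.3, on the product of an $\F$-recurrent point and a distal point in compact systems, rests on idempotents in the enveloping semigroup. Their Lemma 3.2, which implies the result on rotations, forms a compact set of limit phases, shows that each of these phases can be undone along the orbit, and concludes by two compactness arguments.

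All these proofs study a limit object, obtained as the orbit approaches $x$, in order to find the shifts $n_1,\ldots,n_q$ to which CuSP is applied. We keep this final application of CuSP, but we obtain the shifts directly from one fixed neighbourhood, as a separated set of largest cardinality. The device is borrowed from a textbook proof that an isometry of a compact metric space into itself is onto, see \cite[Section 1.6]{BBI}. No limit sets, semigroups or case distinctions are then needed.

Section \ref{s-circle} contains the counting argument, and Section \ref{s-frec} the theorem of Bonilla et al. Neither proof relies on an outside result. In Section \ref{s-fhyp} we recover the application to $\F$-hypercyclicity. Background on linear dynamics can be found in \cite{BaMa} and \cite{GrPe}.

\section{Return sets and the unit circle}\label{s-circle}

We show that a return set stays in $\F$ when we keep only the times $n$ at which $\lambda^n$ is close to $1$. Linearity plays no role here.

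\begin{lemma}\label{l-key}
Let $T$ be a continuous self-map of a topological space, $\F$ a Furstenberg family with CuSP, and $x\in\FRec(T)$. Then, for every neighbourhood $U$ of $x$, every $\lambda\in\T$ and every $\varepsilon>0$,
\[
B:=\{n\in N_T(x,U) : |\lambda^n-1|<\varepsilon\}\in\F.
\]
\end{lemma}

\begin{proof}
We may take $U$ to be open. Call a set $E\subset\N_0$ \textit{separated} if $|\lambda^k-\lambda^l|\geq\varepsilon$ for all distinct $k,l\in E$. Separated sets have bounded cardinality, because finitely many arcs of diameter less than $\varepsilon$ cover $\T$. So we can choose a separated subset $E=\{n_1,\ldots,n_q\}$ of $N_T(x,U)$ of largest cardinality $q$; here $q\geq1$ since $0\in N_T(x,U)$. The set $V=\bigcap_{j=1}^q T^{-n_j}(U)$ is a neighbourhood of $x$, so that $A:=N_T(x,V)\in\F$.

Let $n\in A$. Then $n+E$ is contained in $N_T(x,U)$, and it is separated since $|\lambda^n|=1$. It must meet $B$. Otherwise we would have $|\lambda^m-\lambda^0|\geq\varepsilon$ for all $m\in n+E$, and $\{0\}\cup(n+E)$ would be a separated subset of $N_T(x,U)$ with $q+1$ elements. Hence the sets $I_j=\{n\in\N_0 : n+n_j\in B\}$, $1\leq j\leq q$, cover $A$, and CuSP gives
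\[
B\supset\bigcup_{j=1}^q \big(n_j+(A\cap I_j)\big)\in\F. \qedhere
\]
\end{proof}

\section{$\F$-recurrence of powers and rotations}\label{s-frec}

Both parts of \cite[Theorem 8.7]{BGLP} can now be read off from the lemma.

\begin{theorem}\label{t-main}
Let $T$ be an operator on a topological vector space $X$, and suppose that the Furstenberg family $\F$ has CuSP.
\begin{itemize}
\item[\rm (a)] If $p\geq 1$ is an integer such that $A\in\F\Leftrightarrow pA\in\F$ for all $A\subset\N_0$, then $\FRec(T^p)=\FRec(T)$.
\item[\rm (b)] If $\lambda$ is a scalar of modulus $1$, then $\FRec(\lambda T)=\FRec(T)$.
\end{itemize}
For such $p$ and $\lambda$, $\F$-recurrence therefore passes from $T$ to $T^p$ and to $\lambda T$.
\end{theorem}

\begin{proof}
Let $x\in X$, and let $U$ be a neighbourhood of $x$.

(a) We have
\[
p\,N_{T^p}(x,U)=N_T(x,U)\cap p\N_0 .
\]
If $x\in\FRec(T^p)$, then the left-hand side belongs to $\F$, and so does its superset $N_T(x,U)$. If $x\in\FRec(T)$, we apply Lemma \ref{l-key} with $\lambda=e^{2\pi i/p}$ and with $\varepsilon$ so small that $|\lambda^n-1|<\varepsilon$ holds exactly for $n\in p\N_0$. It shows that the right-hand side belongs to $\F$, whence $N_{T^p}(x,U)\in\F$.

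(b) Let $x\in\FRec(T)$. Choose $\varepsilon>0$ and a neighbourhood $W$ of $x$ such that $\mu W\subset U$ for all scalars $\mu$ with $|\mu-1|<\varepsilon$. By Lemma \ref{l-key},
\[
N_{\lambda T}(x,U)\supset\{n\in N_T(x,W) : |\lambda^n-1|<\varepsilon\}\in\F.
\]
Thus $\FRec(T)\subset\FRec(\lambda T)$. Equality follows since $T=\lambda^{-1}(\lambda T)$.
\end{proof}

\begin{remark}
The proof of (a) works for every continuous self-map of a topological space, so that it also covers \cite[Remark 4.3]{BGLP}.
\end{remark}

Recurrence, uniform recurrence, frequent recurrence, upper frequent recurrence and reiterative recurrence correspond, in this order, to the families of infinite sets, of syndetic sets, and of sets of positive lower, upper and upper Banach density. To obtain \cite[Theorems 4.2 and 4.4]{BGLP} it only remains to check the hypotheses for these families. That they have CuSP is known from \cite[Lemma 6.29]{BaMa} and \cite[Lemma 4.1]{BGLP}; we include the verification.

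\begin{corollary}
Let $T\in L(X)$, let $p\geq1$, and let $\lambda$ be a scalar of modulus $1$. For each of the five notions above, the operators $T$, $T^p$ and $\lambda T$ have the same recurrent vectors of that type.
\end{corollary}

\begin{proof}
Passing from $A$ to $pA$ preserves cardinality, multiplies the gaps by $p$, and divides each of the three densities by $p$. Hence $A\in\F\Leftrightarrow pA\in\F$ for all five families.

For CuSP, let $C=\bigcup_{j=1}^q(n_j+(A\cap I_j))$, where the $I_j$ cover $\N_0$, and put $M=\max_j n_j$. Sending each $n\in A$ to some $n+n_j$ with $n\in I_j$ defines a map $A\to C$ that is at most $q$-to-one. Therefore
\[
\card\big(C\cap[m,m+N+M]\big)\geq\frac1q\card\big(A\cap[m,m+N]\big),\qquad m,N\geq0.
\]
So $C$ is infinite or syndetic if $A$ is, and each of the three densities of $C$ is at least $1/q$ times that of $A$. Now apply Theorem \ref{t-main}.
\end{proof}

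\section{$\F$-hypercyclicity}\label{s-fhyp}

A vector $x$ is \textit{hypercyclic} for $T$ if its orbit is dense, and \textit{$\F$-hypercyclic} if $N_T(x,U)\in\F$ for all non-empty open sets $U$. We finally deduce \cite[Theorem 8.8]{BGLP} from Theorem \ref{t-main}. This deduction is that of Bonilla et al., and like theirs it needs the classical theorems of Ansari and Le\'on-M\"uller in the following form:
\begin{itemize}
\item[--] if $T$ is an operator on a topological vector space, $p\geq1$, and $\lambda$ is a scalar of modulus $1$, then $T$, $T^p$ and $\lambda T$ have the same hypercyclic vectors.
\end{itemize}
See \cite{Ans} and \cite{LeMu}, and, for general spaces, \cite{Wen} and \cite[Chapter 3]{BaMa}. For real scalars the statement on rotations follows from the one on powers, as $(-T)^2=T^2$.

\begin{theorem}
Let $T$ be an operator on a topological vector space $X$, and suppose that the Furstenberg family $\F$ has CuSP.
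\begin{itemize}
\item[\rm (a)] If $p\geq 1$ is an integer such that $A\in\F\Leftrightarrow pA\in\F$ for all $A\subset\N_0$, then the $\F$-hypercyclic vectors of $T^p$ are those of $T$.
\item[\rm (b)] If $\lambda$ is a scalar of modulus $1$, then the $\F$-hypercyclic vectors of $\lambda T$ are those of $T$.
\end{itemize}
\end{theorem}

\begin{proof}
In view of Theorem \ref{t-main} and the classical theorems, it is enough to see that a vector $x$ is $\F$-hypercyclic for an operator $S$ exactly when it is hypercyclic and $\F$-recurrent for $S$; compare \cite[Theorem 8.3]{BGLP}. Necessity is clear since $\varnothing\notin\F$. For sufficiency, let $U$ be open and non-empty, and choose $m\geq 0$ with $S^mx\in U$. Then $A=N_S(x,S^{-m}(U))\in\F$, and CuSP with $q=1$ gives $N_S(x,U)\supset m+A\in\F$.
\end{proof}

The statement in \cite{BGLP} also assumes that $\F$ is right-invariant. As the last line of the proof shows, and as was noted in \cite[Section 2.1]{LRY2}, this is already a consequence of CuSP.

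\begin{thebibliography}{99}

\bibitem{Ans} S. I. Ansari, Hypercyclic and cyclic vectors, \textit{J. Funct. Anal.} 128 (1995), 374--383.

\bibitem{BaMa} F. Bayart and \'E. Matheron, \textit{Dynamics of linear operators}, Cambridge University Press, Cambridge, 2009.

\bibitem{BGLP} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'{\i}nez and A. Peris, Frequently recurrent operators, \textit{J. Funct. Anal.} 283 (2022), 109713; arXiv:2006.11428.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \textit{A course in metric geometry}, American Mathematical Society, Providence, RI, 2001.

\bibitem{CMP} G. Costakis, A. Manoussos and I. Parissis, Recurrent linear operators, \textit{Complex Anal. Oper. Theory} 8 (2014), 1601--1643.

\bibitem{ErSt} P. Erd\H{o}s and A. H. Stone, Some remarks on almost periodic transformations, \textit{Bull. Amer. Math. Soc.} 51 (1945), 126--130.

\bibitem{Got} W. H. Gottschalk, Powers of homeomorphisms with almost periodic properties, \textit{Bull. Amer. Math. Soc.} 50 (1944), 222--227.

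\bibitem{GLP} S. Grivaux, A. L\'opez-Mart\'{\i}nez and A. Peris, Questions in linear recurrence: From the $T\oplus T$-problem to lineability, arXiv:2212.03652.

\bibitem{GrPe} K.-G. Grosse-Erdmann and A. Peris Manguillot, \textit{Linear chaos}, Springer, London, 2011.

\bibitem{LeMu} F. Le\'on-Saavedra and V. M\"uller, Rotations of hypercyclic and supercyclic operators, \textit{Integral Equations Operator Theory} 50 (2004), 385--391.

\bibitem{LRY2} J. Li, Y. Ruan and Y. Yang, Weighted orbits of hypercyclic vectors on F-spaces, arXiv:2611.04629.

\bibitem{LRY} J. Li, Y. Ruan and Y. Yang, Weighted recurrence for linear operators, arXiv:2612.05347.

\bibitem{Wen} J. Wengenroth, Hypercyclic operators on non-locally convex spaces, \textit{Proc. Amer. Math. Soc.} 131 (2003), 1759--1761.

\end{thebibliography}

\end{document}
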